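\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\oII}{\mathring{II}}
\newcommand{\pa}{\partial}

\title{Green function rigidity in arbitrary codimension\\ and the Veronese submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
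We classify the closed submanifolds $M^n\subset\RR^N$ on which the Green function of a GJMS operator equals the Euclidean fundamental solution for a set of poles of positive measure. The codimension and the order are arbitrary, and no positivity is assumed. Besides round spheres, the only examples are the M\"obius images of the Veronese embeddings of $\RP^n$, for the operators of order $n-2$ and $n$, and of $\CP^2$. The proof shows that $M$ is real algebraic and then studies the null geodesics of its complexification.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The GJMS operator $P=P_{2k}^g$ of a Riemannian manifold $(M^n,g)$, $n\geq2$, is a natural self-adjoint differential operator with leading term $(-\Delta_g)^k$. It is defined when $2k\leq n$ or $n$ is odd \cite{GJMS,FG}, and it satisfies
\begin{equation}\label{cov}
P_{2k}^{e^{2w}g}\varphi=e^{-(m+2k)w}P_{2k}^g(e^{mw}\varphi),\qquad m:=\frac n2-k .
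\end{equation}
Let $M$ be smooth, closed and connected. If $m\neq0$, we say that the Green function exists when $\ker P=0$, and we define it by $PG(\cdot,y)=\delta_y$. If $m=0$, we require $\ker P=\RR$, fix a smooth function $f$ with $\int_Mf=1$, and define $G(\cdot,y)$ up to a constant by $PG(\cdot,y)=\delta_y-f$. The usual choice is $f=1/\mathrm{Vol}(M)$.

On a round sphere in Euclidean space one has (see Chen and Shi \cite[Theorem 1]{CS})
\begin{equation}\label{green}
G(x,y)=\begin{cases}c_{n,k}\|x-y\|^{2k-n},&2k\neq n,\\ -c_n\log\|x-y\|+\mathrm{const},&2k=n,\end{cases}
\end{equation}
where $c_{n,k}$ and $c_n$ are the constants in the fundamental solution of $(-\Delta)^k$ on $\RR^n$. Now let $M^n\subset\RR^N$ be any closed embedded submanifold with the induced metric. We call $y\in M$ a \emph{Euclidean pole} if \eqref{green} holds for all $x\in M\setminus\{y\}$.

Chen and Shi asked how far such a formula determines the manifold. For hypersurfaces and $k\leq2$, they proved that $M$ is round if every point is a Euclidean pole. Their Green Function Rigidity Conjecture (\textbf{GFRC}) predicts that, for hypersurfaces, one Euclidean pole is enough for every $k$. Chen, Gan and Shi \cite{CGS} proved this for $k=1$, $n\geq3$. They also proved it for $k=2$, $n\geq5$, when the Yamabe constant is positive and $n\notin\{10,14,18,\dots\}$. Lai and Zhang \cite{LZ} treated surfaces. The method of \cite{CGS} is to invert $M$ at the pole, to show that the resulting asymptotically flat hypersurface has zero mass, and to apply a positive mass theorem.

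Most Riemannian manifolds are not hypersurfaces, while all of them are Euclidean submanifolds by Nash's theorem. In this paper we find every closed submanifold whose Green function is given by \eqref{green}. The sphere turns out not to be the only one. The \emph{Veronese embeddings} of $\RP^n$ and $\CP^2$ are the maps $[z]\mapsto zz^*/\sqrt2$, $\|z\|=1$, into the spaces of real symmetric and of Hermitian matrices. A \emph{M\"obius image} of a submanifold is its image under a M\"obius transformation of a Euclidean space containing it.

\begin{theorem}\label{main}
Let $M^n\subset\RR^N$, $n\geq2$, be a smooth closed connected embedded submanifold on which the Green function of $P_{2k}^g$ exists. Assume that the Euclidean poles form a set of positive measure in $M$. Then one of the following holds:
\begin{enumerate}[(1)]
\item $M$ is a round sphere;
\item $n=2k$ or $n=2k+2$, and $M$ is a M\"obius image of the Veronese $\RP^n$;
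\item $n=4$, $k\in\{1,2\}$, and $M$ is a M\"obius image of the Veronese $\CP^2$.
\end{enumerate}
Conversely, every point of these submanifolds is a Euclidean pole. When $2k=n$ this holds for a suitable $f$, which is $1/\mathrm{Vol}(M)$ for round spheres and for the Veronese embeddings themselves.
\end{theorem}

\begin{remark}
The examples (2) and (3) are never hypersurfaces. Indeed, the rank of the kernel $\|x-y\|^2$ is M\"obius invariant and is at most $n+3$ on a hypersurface, while it equals $(n+1)(n+2)/2$ in (2) and $9$ in (3). So the theorem of Chen and Shi holds for all orders. Theorem \ref{main} needs many poles, and it does not settle \textbf{GFRC}.
\end{remark}

The classification can also be stated without reference to a given embedding.

\begin{theorem}\label{intrinsic}
Let $2k<n$, and let $[g]$ be a conformal class on a closed connected manifold $M^n$ for which the Green function of $P_{2k}$ exists and is positive. Put $d_G=(G/c_{n,k})^{1/(2k-n)}$. The following are equivalent.
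\begin{enumerate}[(1)]
\item For some metric in $[g]$, $(M,d_G)$ is isometric to a subset of some $\RR^N$.
\item $(M,[g])$ is the round $\Sp^n$, or the round $\RP^n$ with $n=2k+2$, or the Fubini--Study $\CP^2$ with $k=1$.
\end{enumerate}
\end{theorem}

When $m\notin\{0,1\}$, every Euclidean pole is umbilical, as in \cite{CS}. The substance of Theorem \ref{main} lies in the cases $m=0,1$, where there are two obstacles.
\begin{itemize}
\item Euclidean poles need not be umbilical, and the inverted submanifold can have positive mass. For instance, inverting the Veronese $\CP^2$ at one of its points gives the Burns metric; see \cite{CPS} for this metric and its Green function.
\item The local conditions that we obtain at a pole leave room for many conformally flat and self-dual manifolds. A global argument must remove all but three of them.
\end{itemize}

The key observation is that the set of Euclidean poles is a real algebraic set. Hence $M$ has a projective complexification, whose null geodesics are algebraic curves spanning totally null subspaces of $\CC^N$. In the conformally flat case this makes the developing map algebraic, by an argument modelled on Webster's \cite{We}. In dimension four we use the fact that a totally null subspace meets its conjugate trivially. It implies that the zero divisor of $\|x-y\|^2$ has only one component depending on both variables. Liouville's theorem then gives enough identities to determine the topology of $M$, and a theorem of Poon \cite{Po} finishes the proof.

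Two further ingredients have precedents. Our computation of the Weyl tensor at a pole is close to Ponge's computation of the logarithmic singularity of the Green function of $P_{n-4}$ \cite{Pg}. The use of transport equations along null cones comes from the theory of Huygens' principle \cite{Gu}; for its relation to self-duality, see Atiyah \cite{At}.

In Section \ref{S2} we study the set of Euclidean poles. Section \ref{S3} introduces the complexification and settles the conformally flat case. Sections \ref{S4} and \ref{S5} deal with dimension four. In Section \ref{S6} we verify the examples and prove Theorems \ref{main} and \ref{intrinsic}.

\section{The set of Euclidean poles}\label{S2}

Let $M^n\subset\RR^N$ be a smooth closed connected embedded submanifold on which the Green function exists, and let $\cE$ be its set of Euclidean poles. Put
$$\sigma(x,y)=\tfrac12\|x-y\|^2,\qquad (\Phi,f_0)=\begin{cases}(\sigma^{-m},\,0),&m\neq0,\\ (\log\sigma,\,2f/c_n),&m=0.\end{cases}$$
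Derivatives act on $x$ unless we indicate otherwise. We write $II$ for the second fundamental form, $h=\frac1n\tr II$ and $\oII=II-hg$. The Schouten and Weyl tensors are $A$ and $W$, and $W_v=W(\cdot,v)v$. On complex vectors, $\langle\cdot,\cdot\rangle$ and $|\cdot|^2$ denote the complex \emph{bilinear} extensions.

\begin{proposition}\label{alg}
$\cE$ is a real algebraic subset of $\RR^N$. If it has positive measure in $M$, then $\cE=M$ and $M$ is real analytic.
\end{proposition}

\begin{proof}
We claim that $\cE$ is the set of all $\xi\in\RR^N$ such that
\begin{equation}\label{eq}
P\Phi(\cdot,\xi)=f_0\quad\text{on }M\setminus\{\xi\}.
\end{equation}
Euclidean poles satisfy \eqref{eq}. If $\xi\notin M$, then $\Phi(\cdot,\xi)$ is smooth on $M$, and \eqref{eq} contradicts $\ker P=0$ when $m\neq0$ and $\int f_0\neq0$ when $m=0$. If $\xi\in M$, then in normal coordinates $\Phi(\cdot,\xi)$ is a multiple of the Euclidean fundamental solution plus terms of higher homogeneity, up to an additive constant when $m=0$. Only the leading term contributes a distribution supported at $\xi$. So \eqref{eq} implies $\xi\in\cE$, and the claim follows.

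For each $x$, the expression $\sigma^{m+2k}(P\Phi-f_0)(x,\xi)$ is a polynomial in $\xi$ that depends continuously on $x$. Thus $\cE$ is algebraic. If it has positive measure, it has dimension $n$. A compact real algebraic set of dimension $n$ is a polyhedron with a nonzero fundamental class in $H_n(\,\cdot\,;\mathbb Z_2)$ \cite[\S11.3]{BCR}. By Alexander duality it cannot be a proper subset of a connected $n$-manifold. Hence $\cE=M$. Finally, $M$ is locally the graph of a smooth semialgebraic map, and such maps are analytic \cite[\S8.1]{BCR}.
\end{proof}

We need a standard algebraic fact.

\begin{lemma}\label{half}
Let $n=4$. At a given point, $\tr W_v^2=0$ for all complex null vectors $v$ if and only if $W^+=0$ or $W^-=0$.
\end{lemma}

\begin{proof}
A null line $\CC v$ is the intersection of two totally null planes $\pi_\pm=v\wedge u_\pm\in\Lambda^\pm$, which can be chosen independently. Normalize $\langle u_+,u_-\rangle=1$. Computing the trace on $v^\perp/\CC v$ gives $\tr W_v^2=2W^+(\pi_+,\pi_+)W^-(\pi_-,\pi_-)$. A trace-free symmetric form on $\Lambda^\pm$ that vanishes on all null elements is zero.
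\end{proof}

\begin{proposition}\label{local}
Let $n\geq3$ and $y\in\cE$.
\begin{enumerate}[(a)]
\item If $m\notin\{0,1\}$, then $y$ is umbilical.
\item If $m\in\{0,1\}$ and $n\geq6$, then $W(y)=0$.
\item If $n=4$ and $k=2$, then $W^+(y)=0$ or $W^-(y)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem 5.2]{LP} there is a metric $\tilde g=e^{2w}g$, with $w(y)=0$ and $dw(y)=0$, for which $\Ric$ and the symmetrization of $\nabla^2\Ric$ vanish at $y$. Then $\nabla^2w(y)=A(y)$, and the Laplacian of the scalar curvature of $\tilde g$ vanishes at $y$ by the Bianchi identity. Let $u$ be $\tilde g$-normal coordinates at $y$, let $r=|u|$, and put $\tilde\sigma=e^w\sigma(\cdot,y)$. If $d$ is the $g$-distance to $y$, then
$$2\sigma=d^2-\tfrac1{12}|II(u,u)|^2+O(r^5),\qquad r^2=d^2\big(1+\tfrac13A(u,u)+O(r^3)\big).$$
Hence
$$2\tilde\sigma=r^2\big(1+F+O(r^3)\big),\qquad F=\frac16A(u,u)-\frac{|II(u,u)|^2}{12r^2}.$$
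By the Gauss equation, the mean of $F$ over the unit sphere is
\begin{equation}\label{meanF}
\frac1{12}\left(\frac{n^2|h|^2-|II|^2}{n(n-1)}-\frac{n^2|h|^2+2|II|^2}{n(n+2)}\right)=-\frac{|\oII|^2}{4(n-1)(n+2)} .
\end{equation}

Let $\tilde\Phi=(2\tilde\sigma)^{-m}$ if $m\neq0$, and $\tilde\Phi=\log(2\tilde\sigma)$ if $m=0$. By \eqref{cov} and \eqref{eq}, away from $y$ the function $P^{\tilde g}\tilde\Phi$ is zero in the first case and agrees with a smooth function in the second. Expand
$$\tilde\Phi\sim\Phi_0+\Phi_2+\Phi_3+\cdots,\qquad P^{\tilde g}\sim L_0+L_2+L_3+\cdots .$$
Here $\Phi_0$ is $r^{-2m}$ or $\log r^2$. For $j\geq2$, $\Phi_j$ is homogeneous of degree $j-2m$, and $\Phi_2$ is a nonzero multiple of $r^{-2m}F$. The operator $L_0$ is the Euclidean $(-\Delta_0)^k$. The operator $L_j$ has polynomial coefficients, lowers homogeneity by $2k-j$, and is a universal expression of weight $j$ in the curvature of $\tilde g$ and its derivatives at $y$. By Weyl's theory of invariants, $L_2\Phi_0$ involves only the Ricci tensor at $y$, so it vanishes. Therefore
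\begin{equation}\label{order2}
L_0\Phi_2=0 .
\end{equation}

(a) We have $\Delta_0^kr^{2-2m}=\prod_{i=0}^{k-1}(2-2m-2i)(2k-2i)\,r^{2-n}$. This is nonzero, because $m$ is a half-integer or $m\geq2$. Averaging \eqref{order2} over spheres and using \eqref{meanF} gives $\oII(y)=0$.

Now let $m\in\{0,1\}$. The distribution $L_0\Phi_2$ is supported at the origin and has degree $2-n>-n$, so it is zero. Thus $\Phi_2$ is a polynomial, and $L_2\Phi_2$ is a polynomial of degree $4-n$. It follows that
\begin{equation}\label{order4}
L_0\Phi_4+L_4\Phi_0\ \text{ is zero if }n\geq6,\text{ and constant if }n=4 .
\end{equation}
We evaluate the universal constants below on Ricci-flat metrics, for which $P=(-\Delta_g)^k$ \cite{FG}. For such a metric, $\sqrt{\det g}=1-\frac1{180}q(u)+O(r^5)$ with $q(u)=\tr W_u^2$. On radial functions, $\Delta_g$ is then $\Delta_0-\frac1{45}q\,r^{-1}\pa_r$ up to terms of higher weight. Hence
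\begin{equation}\label{L4}
L_4\Phi_0=\frac{(-1)^{k+1}}{45}\sum_{j=0}^{k-1}\Delta_0^{k-1-j}\big(q\,r^{-1}\pa_r\Delta_0^j\Phi_0\big).
\end{equation}
As test metric we take the Riemannian Schwarzschild metric, whose $W^+$ and $W^-$ are both nonzero, multiplied by $\RR^{n-4}$.

(b) Since $L_0r^{4-2m}=0$, \eqref{order4} shows that $L_4\Phi_0$ has mean zero on the unit sphere. This mean is a scalar Riemannian invariant of weight four. In our normalization it therefore equals $c|W(y)|^2$ with $c=c(n,k)$. Averaging \eqref{L4} replaces $q$ by a positive multiple of $r^4$. The terms with $m+j\leq1$ then vanish, being polynomials of degree $4-n<0$. The other terms, which include $j=k-1$, are nonzero and have the same sign, because
$$\Delta_0r^{-2i}=-2i(n-2-2i)r^{-2i-2}$$
has a negative coefficient for $1\leq i\leq\frac n2-2$. So $c\neq0$.

(c) The function $L_0\Phi_4$ has no component along the spherical harmonics of degree four. By \eqref{order4}, neither has $L_4\Phi_0$. By invariant theory and our normalization, this component of $L_4\Phi_0$ is a universal multiple of the harmonic part $q_0$ of $q$. Replacing $q$ by $q_0$ in the sum in \eqref{L4} gives
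$$\Delta_0(2q_0r^{-2})-8q_0r^{-4}=-40q_0r^{-4}.$$
So the multiple is nonzero, and $q_0=0$. Thus $q$ is divisible by $r^2$, and Lemma \ref{half} applies.
\end{proof}

\section{Null geodesics and the conformally flat case}\label{S3}

In Sections \ref{S3}--\ref{S5} we assume that $\cE=M$ and $m\in\{0,1\}$. In particular $n$ is even.

Since $M$ is algebraic, analytic and connected, its Zariski closure in $\CP^N$ is irreducible of dimension $n$. At each point of $M$, the local complexification of $M$ is a smooth branch of this variety. Normalizing and resolving singularities over $\RR$, we obtain a smooth projective variety $Z$, birational to the closure, in which a neighborhood of $M$ is a complexification of $M$. Let $Z^\circ\supset M$ be the Zariski open set on which the coordinates of $\CC^N$ are regular and $g=\sum dx_a^2$ is nondegenerate. We use the same letter for a point of $Z^\circ$ and its image in $\CC^N$. The coefficients of $P$ are regular on $Z^\circ$, $\sigma$ is a rational function on $Z\times Z$, and \eqref{eq} is an identity of rational functions. The word \emph{general} refers to a dense Zariski open set.

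Let $n\geq4$. Transversally to the diagonal of $Z^\circ$, the function $\sigma$ has a nondegenerate critical point. So its germ at each point of this diagonal is reduced and irreducible. Hence exactly one component $\cD$ of its divisor meets the diagonal of $Z^\circ$, and $\cD$ has multiplicity one.

\begin{lemma}\label{cone}
Let $n\geq4$ and $\Gamma(x,y)=\frac12|\exp_y^{-1}x|^2$. Near the diagonal of $Z^\circ$ we have $\sigma=\mu\Gamma$, where $\mu$ is holomorphic, symmetric and equal to $1$ on the diagonal. Every null geodesic of $Z^\circ$ is contained in an algebraic curve.
\end{lemma}

\begin{proof}
The coefficient of $\sigma^{-m-2k}$ in $P\Phi$ is a nonzero multiple of $|\nabla\sigma|^{2k}$. So \eqref{eq} gives $|\nabla\sigma|^2=2\chi\sigma$ near the diagonal, with $\chi$ holomorphic. Fix $y$. The field $\nabla\sigma$ is tangent to $\{\sigma(\cdot,y)=0\}$. On this set it is null and satisfies
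\begin{equation}\label{chi}
\nabla_{\nabla\sigma}\nabla\sigma=\chi\nabla\sigma .
\end{equation}
Its linear part at $y$ is the identity, so by Poincar\'e's linearization theorem its orbits extend to smooth curves through $y$. Hence $\{\sigma(\cdot,y)=0\}$ is a union of null geodesics through $y$. As $\sigma$ and $\Gamma$ are irreducible and have the same Hessian on the diagonal, the first assertion follows. The null geodesic through $y$ with direction $v$ coincides near $y$ with the algebraic set $\{x:\sigma(x,y)=0,\ \nabla_y\sigma(x,y)\in\CC v\}$.
\end{proof}

\begin{proposition}\label{flat}
If $n=2$, or if $n\geq4$ and $W\equiv0$, then $M$ is conformal to the round $\Sp^n$ or $\RP^n$.
\end{proposition}

\begin{proof}
Let $n\geq4$, and let $\Psi$ be a local conformal parametrization of $M$ by an open subset of $\RR^n$. It is analytic, because a flat metric $e^{2w}g$ is given by a solution of the analytic system $\nabla^2w=A+dw\otimes dw-\frac12|dw|^2g$. Extend $\Psi$ holomorphically. Null geodesics are conformally invariant, so Lemma \ref{cone} gives $\sigma(\Psi(u),\Psi(u'))=\nu(u,u')|u-u'|^2$ with $\nu\neq0$.

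Fix $u$ and a null vector $v\neq0$. Choose $e$ and $v^*$ with $\langle e,v\rangle=0$ and $|e|^2=\langle v^*,v\rangle=1$. At $u'=u+sv$, the derivatives of $\sigma$ in $u$ are
$$\pa_{v^*}\sigma=-2\nu s,\qquad \pa_e^2\sigma=2\nu .$$
Both left-hand sides are affine functions of $\Psi(u')\in\CC^N$. So $s$ is a nonconstant rational function on the algebraic curve containing $s\mapsto\Psi(u+sv)$. Consequently the components of $\Psi(u+sv)$ are algebraic functions of $s$.

A holomorphic function on a polydisc that is algebraic in each variable separately is algebraic \cite[Chapter IX]{BM}. Using a basis of null vectors, we conclude that $\Psi$ is algebraic. Hence the components of $\Psi^{-1}$ are algebraic over the function field of $Z$, and a germ of $\Psi^{-1}$ has only finitely many continuations along loops in $M$. Thus the holonomy group of the flat conformal structure is finite. The developing map is then defined on a compact cover of $M$, so it is a diffeomorphism onto $\Sp^n$. A finite M\"obius group is conjugate into $O(n+1)$. Since $n$ is even, such a group acts freely only if it is contained in $\{\pm1\}$.

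Let $n=2$. Let $\hat M$ be $M$ if $M$ is orientable, and otherwise its orientable double cover, with antiholomorphic deck involution $\iota$. Fix $y_0\in M$. By \eqref{eq}, the logarithm of $\sigma(\cdot,y)/\sigma(\cdot,y_0)$ is harmonic away from $y$ and $y_0$. So this quotient equals $\eta_y\bar\eta_y$, where $\eta_y$ is meromorphic on the universal cover and transforms by a unitary character of $\pi_1(\hat M)$. The functions $\eta_y\bar\eta_y$ span a space of dimension at most $N+2$. By polarization, as in Calabi \cite{Ca}, they are linearly independent whenever the $\eta_y$ are. Hence only finitely many characters occur. The character depends continuously on $y$ and is trivial at $y_0$, so it is always trivial. Now differentiate the relation of Abel's theorem for the divisor of $\eta_y$ with respect to $y$. For every holomorphic $1$-form $\alpha$ on $\hat M$, we get $\alpha=0$ in the orientable case and $\alpha+\iota^*\alpha=0$ otherwise. Since $\iota^*\alpha$ has type $(0,1)$, we have $\alpha=0$ in both cases. So $\hat M=\Sp^2$.
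\end{proof}

\section{The incidence divisor in dimension four}\label{S4}

In this section and the next, $n=4$, $k\in\{1,2\}$ and $W\not\equiv0$. Define
$$\zeta=\tfrac14(\Delta\sigma+\sigma\tr A),\qquad S=|\nabla\sigma|^2-2\sigma\zeta .$$
Since $P_2=-\Delta+\tr A$, we have
\begin{equation}\label{P2}
P_2(\sigma^{-1})=-2\sigma^{-3}S .
\end{equation}

Call a prime divisor in a product of two varieties \emph{moving} if it dominates both factors. We use Liouville's theorem in two forms.
\begin{enumerate}
\item[(L1)] A nonzero rational function without moving zeros or poles on the square of a smooth projective variety has the form $a(x)b(y)$. If it is also symmetric and equal to $1$ on the diagonal, it is identically $1$.
\item[(L2)] Let $\phi$ be a rational function on $Z\times Z$ whose only moving zero or pole is $\cD$. Let $R$ be a polynomial in the $x$-derivatives of $\log\phi$ of positive order, with coefficients rational in $x$. If $R$ has no pole along $\cD$, then $R$ is independent of $y$.
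\end{enumerate}
For (L2), note that the $x$-derivatives of $\log\phi$ have no pole along a divisor $Z\times E$. So $R(x,\cdot)$ is holomorphic on $Z$ for general $x$.

Let $c$ be an affinely parametrized null geodesic. By Lemma \ref{cone}, at $(x,y)=(c(s),c(t))$,
\begin{equation}\label{kappa}
\nabla_x\sigma=\kappa\,\dot c(s),\qquad\nabla_y\sigma=-\kappa\,\dot c(t),\qquad\kappa(s,t)=(s-t)\mu=-\kappa(t,s).
\end{equation}
Let $C$ be the normalization of the projective curve containing $c$. Let $C^\circ$ be the complement of a finite subset of $C$, chosen so that $C^\circ$ is embedded in $Z^\circ$. Up to a factor depending only on $s$, which accounts for the parametrization, $\kappa$ is a rational function on $C\times C$ without moving poles. We derive identities for $s$ near $t$ and continue them along paths in $C^\circ$. A prime denotes $\pa_s$.

Call $\dot c^\perp/\CC\dot c$ the \emph{screen}. Let $J(s,t)$ be the solution of the Jacobi equation on the screen with $J(t,t)=0$ and $J'(t,t)=1$. By \eqref{kappa}, the inner product of $\CC^N$, which is $-\nabla_x\nabla_y\sigma$, induces a map $\Theta(s,t)$ from the screen at $s$ to the screen at $t$. We take determinants in a parallel orthonormal frame. Then $(\det\Theta)^2$ is a symmetric rational function on $C\times C$, regular on $C^\circ\times C^\circ$ and equal to $1$ on the diagonal.

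Differentiating \eqref{kappa} along $c$, and along a family of null geodesics through $y$, gives
\begin{equation}\label{jac}
\Theta J=\kappa\cdot1,\qquad(\nabla^2\sigma)\dot c=\kappa'\dot c,\qquad\nabla^2\sigma=\kappa J'J^{-1}\ \text{ on the screen}.
\end{equation}
So $\Delta\sigma=2\kappa'+\kappa(\log\det J)'=4\kappa'-\kappa(\log\det\Theta)'$. Also $\chi=\kappa'$ by \eqref{chi}. Therefore
\begin{equation}\label{transport}
S/\sigma=2(\kappa'-\zeta)=\tfrac12\kappa(\log\det\Theta)'\quad\text{on }\cD .
\end{equation}
Thus $S$ vanishes to second order along $\cD$ if and only if $\det\Theta\equiv1$ on general null geodesics.

The goal of this section is the following result.

\begin{proposition}\label{four}
\begin{enumerate}[(i)]
\item $S$ vanishes to second order along $\cD$.
\item On a general null geodesic, the diagonal is the only moving zero of $\kappa$.
\item $\cD$ is the only moving zero of $\sigma$.
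\item $M$ is orientable, and it is self-dual for one of its orientations.
\end{enumerate}
\end{proposition}

For (iv) it is enough to show that $W^+$ or $W^-$ vanishes at each point. By analyticity one of them then vanishes identically on each component of the orientation cover, and $W\not\equiv0$ singles out an orientation of $M$. When (iv) holds, an \emph{$\alpha$-plane} is a totally null plane $\Pi$ with $\Lambda^2\Pi\subset\Lambda^-$. Each $\alpha$-plane is tangent to a totally geodesic, totally null surface, called an $\alpha$-surface \cite{Pe}. Since $W\not\equiv0$ distinguishes the two families of null planes, the $\alpha$-planes form an algebraic $\CP^1$-bundle $\cF\to Z^\circ$.

We prepare three lemmas.

\begin{lemma}\label{rational}
Assume (i) and (ii). Then a general null geodesic is a rational curve, (iv) holds, and on every null geodesic
\begin{equation}\label{proj}
\kappa''+A(\dot c,\dot c)\kappa=0 .
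\end{equation}
\end{lemma}

\begin{proof}
By (ii), for general $t_1,t_2$ the function $\kappa(\cdot,t_1)/\kappa(\cdot,t_2)$ has degree one. So $C\cong\CP^1$; let $\lambda$ be a coordinate on it. By (L1), $\kappa=a(s)b(t)(\lambda(s)-\lambda(t))$. By antisymmetry we can write $\kappa=\varphi_1(s)\varphi_2(t)-\varphi_2(s)\varphi_1(t)$. The Wronskian of $\varphi_1,\varphi_2$ is constant, since $\kappa'(t,t)=1$. Hence $\kappa''/\kappa$ does not depend on $t$.

The map $U=J'J^{-1}$ has trace $2\kappa'/\kappa$ by (i). Let $\mathring U$ be its trace-free part. Since $\Ric(\dot c,\dot c)=2A(\dot c,\dot c)$, the trace of the Riccati equation for $U$ is
$$2\kappa''/\kappa+2A(\dot c,\dot c)=-\tr\mathring U^2,\qquad\text{where }\ \mathring U=-\tfrac13(s-t)W_{\dot c}+O((s-t)^2).$$
The left side is independent of $t$, and the right side tends to $0$ as $t\to s$. So both vanish. This gives \eqref{proj} and $\tr W_{\dot c}^2=0$ on general null geodesics, hence on all of them by continuity. Now (iv) follows from Lemma \ref{half}.
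\end{proof}

The next lemma uses the positivity of the Euclidean metric. Let $\Pi\subset T_yZ^\circ$ range over the null lines or, if (iv) holds, over the $\alpha$-planes. Let $L(y,\Pi)\subset\CC^N$ be the linear span of the vectors $\exp_yv-y$ for small $v\in\Pi$.

\begin{lemma}\label{trans}
$L(y,\Pi)$ is totally null, and $L(y,\Pi)\cap L(y,\Pi')=0$ for general $(y,\Pi,\Pi')$.
\end{lemma}

\begin{proof}
Any two nearby points of $\exp_y\Pi$ are joined by a null geodesic, so $\sigma$ vanishes on such pairs. Polarizing gives the first assertion. The space $L(y,\Pi)$ is spanned by Taylor coefficients of $\exp_y$, which depend algebraically on $(y,\Pi)$. So the dimensions of $L(y,\Pi)$, of $L(y,\Pi')$ and of their sum are maximal on a dense Zariski open set of triples. The triples $(y,\Pi,\bar\Pi)$ with $y\in M$ form a totally real submanifold of maximal dimension, so they meet this set. For such a triple the two spaces are conjugate. A vector $w$ in their intersection satisfies $\langle w,\bar w\rangle=0$, so $w=0$.
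\end{proof}

The function $\sigma$ has no moving poles. Let $\cD'$ be the sum, with multiplicities, of its moving zeros other than $\cD$.

\begin{lemma}\label{omega}
Assume that $Z$ has no nonzero holomorphic $1$-form. Then there is a symmetric rational function $\omega$ on $Z\times Z$, equal to $1$ on the diagonal, whose divisor has moving part $2\cD'$. It is analytic and positive on $M\times M$.
\end{lemma}

\begin{proof}
We have $H^1(Z,\cO)=0$, so $\mathrm{Pic}(Z\times Z)=\mathrm{Pic}\,Z\times\mathrm{Pic}\,Z$ \cite[Exercise III.12.6]{Ha}. Hence there is a rational function $\phi$ whose divisor has moving part $\cD'$. Put
$$\omega(x,y)=\frac{\phi(x,y)\phi(y,x)}{\phi(x,x)\phi(y,y)} .$$
Its divisor is $2\cD'-E\times Z-Z\times E$, where $E$ is the restriction of $\cD'$ to the diagonal. This divisor misses $M\times M$, because $\cD'$ misses the diagonal of $Z^\circ$ and $\sigma\neq0$ at pairs of distinct points of $M$. By (L1), $\omega$ does not depend on the choice of $\phi$. As $\cD'$ is invariant under conjugation, $\omega$ is real on $M\times M$. It is positive there by connectedness.
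\end{proof}

\begin{proof}[Proof of Proposition \ref{four} for $k=1$]
By \eqref{eq} and \eqref{P2}, $S=0$. This gives (i), and $\det\Theta\equiv1$.

To prove (ii), let $c$ have general initial data $c(0)=y$, $\dot c(0)=v$. Suppose that $\kappa(s_1,0)=0$ at a point of $C^\circ$. Then $J=\kappa\Theta^{-1}$ vanishes at $s_1$. By uniqueness for the Jacobi equation, $J'$ is invertible there, so the zero of $\kappa$ is simple. It therefore persists on the null geodesics $c_{v'}$ through $y$ with $v'$ near $v$, at a parameter $s_1(v')$ depending holomorphically on $v'$. Again $J=0$ at $s_1(v')$.

Consider $p(v')=c_{v'}(s_1(v'))$ as a map on the two-dimensional family of null directions. Since $J=0$, the image of $dp$ lies in $\CC\dot c_{v'}$. Suppose that $dp\neq0$ on an open set. There $p$ has rank one, and the geodesics corresponding to a level curve of $p$ pass through the same point in the same direction. Their variation field is then a nonzero Jacobi field on the screen that vanishes at $s_1(v')$ together with its derivative. This is impossible, so $p$ is constant. Thus $c(s_1)-y$ lies in $L(y,\CC v)\cap L(y,\CC v')$ for all $v'$ near $v$. By Lemma \ref{trans}, $c(s_1)=y$ in $\CC^N$.

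This argument applies at all but finitely many base points of a general $C$. Such a $C$ is birational to its image in $\CC^N$, so (ii) follows. Lemma \ref{rational} gives (iv).

It remains to prove (iii). A holomorphic $1$-form on $Z$ vanishes on rational curves, hence on general null vectors, hence everywhere. So Lemma \ref{omega} applies. At a point of $\cD\cap\cD'$ in $Z^\circ\times Z^\circ$ we have $d\sigma=0$. By (ii), the restriction of $\omega$ to $C\times C$ therefore has no moving zero for general $C$, and it equals $1$ by (L1). Hence $\omega=1$ on $\cD$, and
$$H=\frac{\sqrt\omega-1}{\sigma}$$
is holomorphic near $M\times M$. Put $\tilde G=\sqrt\omega/\sigma=\sigma^{-1}+H$. The rational function $P\tilde G/\tilde G=\sigma PH/\sqrt\omega$ vanishes along $\cD$. The only moving zero or pole of $\tilde G^2$ is $\cD$. By (L2), $P\tilde G/\tilde G$ is independent of $y$, so it is zero. Thus $PH=0$ on $M\times M$. Since $\ker P=0$, we get $H=0$. So $\omega=1$ and $\cD'=0$.
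\end{proof}

\begin{proof}[Proof of Proposition \ref{four} for $k=2$]
Here (iv) follows from Proposition \ref{local}(c). We recall the twistor construction \cite{AHS,Pe}. The space $\cT=\cF|_M$ is a compact complex threefold. Over a neighborhood of $M$ in $Z^\circ$ there is a holomorphic submersion $\cF\to\cT$ whose fibres are the $\alpha$-surfaces. It maps the fibres $\cF_x$ onto a complete family of embedded rational curves $\ell_x$ with normal bundle $\cO(1)\oplus\cO(1)$. In particular $\cT$ has no nonzero holomorphic $1$-form.

The affine span $x+L(x,\Pi)$ defines a rational map from $\cF$ to a Grassmannian. It is constant along $\alpha$-surfaces, so it induces a meromorphic map $\mathcal L$ on $\cT$. For $x\in M$, the only real point of $x+L(x,\Pi)$ is $x$, and $\Pi=L(x,\Pi)\cap T_xZ$. So $\mathcal L$ is bimeromorphic onto its image. It follows that $\cF\to\cT$ extends meromorphically to a projective compactification of $\cF$. Its indeterminacy set has codimension at least two, so it does not dominate $Z$. Hence the curves $\ell_x$ are defined for all $x$ in a dense Zariski open set $Z^1\subset Z^\circ$, and after shrinking $Z^1$ they have the properties listed above.

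By Lemma \ref{trans}, a general pair of points $z,z'$ on a general curve $\ell_x$ determines $x$, as the only point of $\mathcal L(z)\cap\mathcal L(z')$. So the evaluation map $\cF\times_Z\cF\dashrightarrow\cT\times\cT$ between these six-dimensional spaces is bimeromorphic. This has two consequences.

First, $Z$ is dominated by $\cT\times\cT$, so it has no nonzero holomorphic $1$-form. Take $\omega$ from Lemma \ref{omega}. The function
$$P\log(\sigma^2/\omega)=2f_0-P\log\omega$$
has no pole along $\cD$, so it is independent of $y$ by (L2). Since $\ker P=\RR$, this gives $\log\omega=a(x)+b(y)$ on $M\times M$. Hence $\omega=1$, which proves (iii).

Second, let $x\neq y$ be points of $Z^1$. Then $\ell_x$ and $\ell_y$ cannot share a subscheme of length two. Otherwise, since $H^1(\CP^1,\cO(-1))=0$, both curves could be deformed to contain any nearby subscheme of length two. There would then be two curves through each pair of points in an open subset of $\cT\times\cT$, which is impossible. So if $\ell_x$ and $\ell_y$ meet, they meet in one point with distinct tangents. Consequently the smooth sevenfold $\cF\times_\cT\cF$, taken over $Z^1\times Z^1$, is properly embedded in $Z^1\times Z^1$ away from the diagonal. Its image contains $\cD$ near the diagonal of $M$ by Lemma \ref{cone}, hence everywhere by irreducibility. So $\cD$ is smooth in $Z^1\times Z^1$ away from the diagonal.

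By (iii), $d\sigma\neq0$ at these points of $\cD$. Together with \eqref{kappa}, this proves (ii). Finally $\det\Theta\det J=\kappa^2$ by \eqref{jac}, so $(\det\Theta)^2$ has no moving zero or pole. By (L1), $\det\Theta\equiv1$, which proves (i).
\end{proof}

\section{Rigidity of the complex projective plane}\label{S5}

We keep the assumptions of Section \ref{S4} and consider the trace-free symmetric tensor
$$B=\nabla^2\sigma+\sigma A-\zeta g .$$
The endomorphism $B/\sigma$ may have a pole along $\cD$, but its eigenvalues do not.

\begin{lemma}\label{eigen}
The function $S/\sigma^2$ and the characteristic polynomial of $B/\sigma$ are independent of $y$.
\end{lemma}

\begin{proof}
By Proposition \ref{four} and (L2), it is enough to show that the characteristic polynomial of $B/\sigma$ has no pole along $\cD$. We may work near the diagonal of $M$. We use the tractor connection \cite{BEG} on triples $(a,X,b)$, where $a,b$ are functions and $X$ is a vector field:
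$$\nabla_w(a,X,b)=\big(wa-\langle w,X\rangle,\ \nabla_wX+aAw+bw,\ wb-A(w,X)\big).$$
Let $Y(w,u)=(\nabla_wA)u-(\nabla_uA)w$ be the Cotton tensor. The curvature of this connection is
$$\Omega(w,u)(a,X,b)=\big(0,\ W(w,u)X+aY(w,u),\ -\langle Y(w,u),X\rangle\big).$$
Since $Y$ is a multiple of the divergence of $W$, the connection is flat along $\alpha$-surfaces.

Fix $y$ and put $I=(\sigma,\nabla\sigma,-\zeta)$. Then
$$\nabla_wI=(0,Bw,-\gamma(w)),\qquad\gamma=d\zeta+A(\nabla\sigma,\cdot).$$
On a null geodesic through $y$ we have $\zeta=\kappa'$ by \eqref{transport}. So $B\dot c=0$ by \eqref{jac}, and $\gamma(\dot c)=0$ by \eqref{proj}. Thus $I$ is parallel along these geodesics. By flatness it is parallel along each $\alpha$-surface through $y$.

Let $x\neq y$ be a point of such a surface, and let $\Pi$ be its tangent plane at $x$. We have shown that
\begin{equation}\label{first}
\nabla\sigma\in\Pi,\qquad Bu=0,\quad\gamma(u)=0\qquad\text{for }u\in\Pi .
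\end{equation}
At $x$, the middle component of the curvature identity for $I$ reads
$$(\nabla_wB)u-(\nabla_uB)w-\gamma(u)w+\gamma(w)u=W(w,u)\nabla\sigma .$$
Take $u\in\Pi$ and pair with $u'\in\Pi$. The right side gives zero, because $\nabla\sigma\wedge u'\in\Lambda^-$. Also $(\nabla_uB)u'=0$, because \eqref{first} holds along the totally geodesic surface. Hence
\begin{equation}\label{second}
(\nabla_wB)(u,u')=0\qquad\text{for all $w$ and all }u,u'\in\Pi .
\end{equation}

Near $(x,y)$, choose a holomorphic frame $u_1,u_2,u_1^*,u_2^*$ with $\langle u_i,u_j^*\rangle=\delta_{ij}$ and all other products zero, such that $u_1,u_2$ span $\Pi$ along $\cD$. By \eqref{first} and \eqref{second},
$$B(u_i,u_j)=O(\sigma^2),\qquad B(u_i,u_j^*)=O(\sigma).$$
So the matrix of $B/\sigma$ in the frame $u_1,u_2,\sigma u_1^*,\sigma u_2^*$ is holomorphic across $\cD$.
\end{proof}

We now return to the real submanifold. We shall use the following theorem of Poon.

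\begin{theoremA}[{\cite[Theorem A]{Po}}]
A compact simply connected self-dual four-manifold with positive scalar curvature and signature one is conformal to the Fubini--Study $\CP^2$.
\end{theoremA}

\begin{proposition}\label{CP2}
If $n=4$ and $W\not\equiv0$, then $M$ is conformal to the Fubini--Study $\CP^2$.
\end{proposition}

\begin{proof}
For $x\neq y$ in $M$, decompose the inversion of $y$ at $x$ into tangential and normal parts at $x$:
$$\frac{y-x}{\sigma}=-\tau+(\psi+h),\qquad\tau=\frac{\nabla\sigma}\sigma,\qquad\psi=\frac{(y-x)^\perp}\sigma-h .$$
For fixed $x$, the map $y\mapsto(\tau,\psi)$ is injective. As $y\to x$ in the unit direction $v$, we have $|\tau|\to\infty$ and $\psi\to b(v):=\oII(v,v)$.

\emph{Step 1: the length of $\psi$.} From $|\nabla\sigma|^2=2\sigma-|(x-y)^\perp|^2$ and $\nabla^2\sigma=g+\langle II,x-y\rangle$, together with the Gauss equation, we obtain
$$S/\sigma^2=|h|^2-\tfrac12\tr A-|\psi|^2=\varrho^2-|\psi|^2,\qquad\varrho^2:=\tfrac1{12}|\oII|^2 .$$
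By Lemma \ref{eigen}, $|\psi|^2$ is independent of $y$, so it equals $|b(v)|^2$ for every unit $v$. The mean of $|b(v)|^2$ over the unit sphere is $\varrho^2$. Therefore
\begin{equation}\label{len}
|\psi|^2=|b(v)|^2=\varrho^2,\qquad S=0 .
\end{equation}
By \eqref{P2}, $P_2\sigma(\cdot,y)^{-1}$ is a positive multiple of $\delta_y$. Pairing with a positive first eigenfunction shows that the first eigenvalue of $P_2$ is positive. So $[g]$ contains a metric of positive scalar curvature.

\emph{Step 2: the image of $\psi$.} Fix $x$ with $W(x)\neq0$. Then $\varrho>0$ at $x$. Taking the Laplacian in $v$ of $|\oII(v,v)|^2=\varrho^2|v|^4$ shows that $\sum_i\langle\oII(\cdot,e_i),\oII(\cdot,e_i)\rangle$ is a multiple of $g$. By the Gauss equation, the trace-free part of $A$ is then $\langle\oII,h\rangle$. Hence
$$B/\sigma=-\beta_\psi,\qquad\beta_\psi:=\langle\oII,\psi\rangle .$$
By \eqref{len} and the Cauchy--Schwarz inequality, $\beta_\psi(v,v)\leq\varrho^2$ for unit $v$, with equality exactly when $\psi=b(v)$. By Lemma \ref{eigen} and passage to the limit, all the $\beta_{\psi(y)}$ and all the $\beta_{b(v)}$ have the same characteristic polynomial. So each has largest eigenvalue $\varrho^2$, with a fixed multiplicity $\delta$. As they are trace-free, $\delta\leq3$. In particular $\psi(y)$ lies in $O:=b(\Sp^3)$ for every $y\neq x$.

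\emph{Step 3: the topology of $M$.} The eigenspaces $K_\psi=\ker(\beta_\psi-\varrho^2)$ form a vector bundle $K\to O$ of rank $\delta$, whose unit sphere bundle is $b:\Sp^3\to O$. So $b$ is open onto $O$. For unit $v$ and $w\perp v$, differentiating \eqref{len} twice in $v$ gives
$$2|\oII(v,w)|^2=\varrho^2|w|^2-\beta_{b(v)}(w,w).$$
Hence $b$ has constant rank $4-\delta$, and $O$ is a closed manifold of dimension $4-\delta$. The total space $K$ is a connected four-manifold.

Differentiating the definition of $\psi$ in $x$ gives $\nabla_w^\perp\psi=\oII(w,\tau)-\langle w,\tau\rangle\psi-\nabla^\perp_wh$. Together with \eqref{len} this yields
$$\langle(\beta_\psi-\varrho^2)\tau,w\rangle=\langle\psi,\nabla_w^\perp h\rangle+\tfrac12w(\varrho^2).$$
So the component of $\tau$ orthogonal to $K_\psi$ is bounded and is determined by $\psi$. Let $\tau_K$ be the component of $\tau$ in $K_\psi$. The continuous map
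$$M\setminus\{x\}\to K,\qquad y\mapsto(\psi,\tau_K),$$
is therefore injective and proper. By invariance of domain it is a homeomorphism.

Thus $\pi_1(M)=\pi_1(O)$, and the Euler characteristics satisfy $e(M)=1+e(O)$. The bundle $\Sp^{\delta-1}\to\Sp^3\to O$ shows that $\pi_1(O)$ is finite, and trivial if $\delta\geq2$. Since $M$ is orientable, $e(M)=2+b_2(M)$, so $e(O)\geq1$. Hence $\dim O$ is even, $\delta=2$ and $O=\Sp^2$. So $M$ is simply connected and $b_2(M)=1$. The signature of a self-dual manifold is nonnegative, so here it is one. Theorem A applies.
\end{proof}

\section{The Veronese submanifolds and the classification}\label{S6}

We first verify the examples. For a Veronese embedding,
$$\|x-y\|^2=1-|z^*w|^2=\sin^2d,\qquad x=[z],\ y=[w],$$
where $|z^*w|$ is the modulus and $d$ is the intrinsic distance. The induced metric has curvature $1$ on $\RP^n$, and holomorphic sectional curvature $4$ on $\CP^2$.

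The Green function of $\RP^n$ is obtained by summing \eqref{green} over the two preimages $\pm w\in\Sp^n$. The identities
$$\|z-w\|^{-2}+\|z+w\|^{-2}=\sin^{-2}d,\qquad\|z-w\|\,\|z+w\|=2\sin d$$
give \eqref{green} for $n=2k+2$ and for $n=2k$ respectively.

On $\CP^2$ we have $P_2=-\Delta+4$ and $P_4=-\Delta P_2$, and the volume is $\pi^2/2$. On radial functions, $\Delta=\pa_d^2+(3\cot d-\tan d)\pa_d$. Away from the pole,
$$P_2(\sin^{-2}d)=0,\qquad\Delta\log\sin d=2\sin^{-2}d-4,\qquad P_4\Big(-\frac{\log\sin d}{8\pi^2}\Big)=-\frac2{\pi^2}.$$
Since $c_4=1/(8\pi^2)$, this is \eqref{eq} for $k=1,2$.

A M\"obius transformation multiplies $g$ by a factor $e^{2w}$ and $\sigma$ by $e^{w(x)+w(y)}$. By \eqref{cov} it preserves \eqref{eq}, with $f_0$ replaced by $e^{-nw}(f_0+Pw)$ when $m=0$. This proves the converse part of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{alg}, $\cE=M$. If $m\notin\{0,1\}$, then $M$ is totally umbilical by Proposition \ref{local}(a), so it is a round sphere.

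Let $m\in\{0,1\}$. By Propositions \ref{local}(b), \ref{flat} and \ref{CP2}, there is a conformal diffeomorphism $\Psi:M_0\to M$, where $M_0$ is the unit sphere, the Veronese $\RP^n$ or the Veronese $\CP^2$. Write $\Psi^*g=e^{2w}g_0$. We claim that
\begin{equation}\label{mob}
\sigma(\Psi x,\Psi y)=e^{w(x)+w(y)}\sigma(x,y),\qquad x,y\in M_0 .
\end{equation}
For $m=1$ this is the conformal covariance of the Green function. For $m=0$, let $D(x,y)=\log\sigma(\Psi x,\Psi y)-\log\sigma(x,y)$. The Dirac masses cancel, so the distribution $P^{g_0}D(\cdot,y)$ is independent of $y$. Hence $D=a(x)+b(y)$. Since $D$ is symmetric and tends to $2w$ on the diagonal, \eqref{mob} follows.

Enlarge $N$ so that $M_0$ and $M$ lie in the same $\RR^N$. Let $X(x)=(1,x,\frac12\|x\|^2)$, and give $\RR^{N+2}$ the Lorentz form for which $\langle X(x),X(y)\rangle=-\sigma(x,y)$. By \eqref{mob}, the families $X(x)$ and $e^{-w(x)}X(\Psi x)$, $x\in M_0$, have the same inner products. Their spans contain timelike vectors, so they are nondegenerate. Hence a linear isometry between the spans takes one family to the other. By Witt's theorem it extends to a Lorentz transformation. Thus $\Psi$ is the restriction of a M\"obius transformation.
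\end{proof}

\begin{proof}[Proof of Theorem \ref{intrinsic}]
The examples above show that (2) implies (1). Conversely, let $\Psi:M\to\RR^N$ satisfy $\|\Psi x-\Psi y\|=d_G(x,y)$. We may assume that the image spans $\RR^N$ affinely. Near the diagonal, $d_G/d_g\to1$, so $\Psi$ is continuous. Given $x_0\in M$, we can therefore choose points $y_0,\dots,y_N$, different from $x_0$, whose images span $\RR^N$ affinely. The components of $\Psi$ are affine functions of the $d_G^2(\cdot,y_i)$, so they are smooth near $x_0$. Since $d_G/d_g\to1$, the map $\Psi$ is a Riemannian isometric embedding. Every point of its image is a Euclidean pole, and Theorem \ref{main} applies.
\end{proof}

\end{document}
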